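\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bi}{\bar{i}}
\newcommand{\bj}{\bar{j}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bo}{\bar{1}}
\newcommand{\bpartial}{\bar{\partial}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fRe}{\mathfrak{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Estimates for Donaldson's Equation]
{A Short Proof of the Guan--Li Estimates \\ for Donaldson's Equation
on Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the gradient and Laplacian estimates of Guan and Li
for Donaldson's equation on compact Hermitian manifolds, with or without
boundary. Both estimates follow from the same two elementary inequalities.
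The proof uses no covariant derivatives and no critical point equation, and
it does not divide into cases according to the size of the eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M, \omega)$ is a compact Hermitian manifold of complex dimension
$n \geq 2$ whose boundary $\partial M \subset M$ is smooth or empty.
Given a smooth real $(1,1)$ form $\chi$ and a positive function
$\psi \in C^2 (M)$, we write
$\chi_u = \chi + \frac{\sqrt{-1}}{2} \partial \bpartial u$ and consider
\begin{equation}
\label{eq}
 \chi_u^n = \psi \chi_u^{n-1} \wedge \omega, \quad \chi_u > 0
 \quad \mbox{on $M$}.
\end{equation}

This equation comes from Donaldson's work~\cite{D} on moment maps.
In the closed K\"ahler case with constant $\psi$, after work of
Chen~\cite{C} and Weinkove~\cite{W}, its solvability was characterized
by Song and Weinkove~\cite{SW}; see also Fang, Lai and Ma~\cite{FLM}.
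For Hermitian manifolds, Guan and Li~\cite[Theorem 1.1]{GL} obtained the
following {\em a priori} estimates, and our purpose is to simplify their proof.

\begin{theorem}
\label{thm}
Let $u \in C^4 (M)$ solve \eqref{eq}, and let $\ul{u} \in C^2 (M)$ be a
subsolution:
\begin{equation}
\label{sub}
 \chi_{\ul{u}}^n \geq \psi \chi_{\ul{u}}^{n-1} \wedge \omega, \quad
 \chi_{\ul{u}} > 0 \quad \mbox{on $M$}.
\end{equation}
Then
\begin{equation}
\label{est}
 \max_M |\nabla u| \leq C_1 \big(1 + \max_{\partial M} |\nabla u|\big), \qquad
 \max_M |\Delta u| \leq C_2 \big(1 + \max_{\partial M} |\Delta u|\big),
\end{equation}
where $C_1$, $C_2$ depend only on $C_0 = \sup_M u - \inf_M u$,
$|\ul{u}|_{C^2 (M)}$, $\inf_M \psi$, $|\psi|_{C^2 (M)}$, $\chi$ and
$(M, \omega)$. Maxima over an empty boundary are read as $0$.
\end{theorem}

In particular $C_2$ does not involve a gradient bound for $u$. As in
\cite{GL}, one may weaken \eqref{sub} to the cone condition of Song and
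Weinkove,
\begin{equation}
\label{cone}
 (n \chi_{\ul{u}} - (n-1) \psi \omega) \wedge \chi_{\ul{u}}^{n-2} > 0, \quad
 \chi_{\ul{u}} > 0 \quad \mbox{on $M$}.
\end{equation}
The constants then also depend on the margin $\delta$ defined in
\eqref{delta}. We treat both hypotheses at once.
The application to the Dirichlet problem stated in \cite{GL} needs, in
addition, boundary estimates for second derivatives. These are omitted
there and are not our subject.

Theorem~\ref{thm} was extended to other equations by Guan and Sun~\cite{GS},
and its gradient part most recently by Yuan~\cite[Theorem 4.1]{Y}.
Like \cite{GL}, these proofs commute Chern covariant derivatives, substitute
the critical point equation of a test function into the resulting errors,
and split the gradient estimate into cases governed by the eigenvalues of
$\chi_u$. On closed manifolds, Sun~\cite{S} proved the sharper bound
\begin{equation}
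\label{sharp}
 \tr_\omega \chi_u \leq C e^{A (u - \inf_M u)},
\end{equation}
with $A$, $C$ independent of $C_0$, by means of a test function of Phong and
Sturm~\cite{PS}; see also Sz\'ekelyhidi~\cite{Sz}. Earlier, Y.~Li~\cite{L}
had obtained \eqref{sharp} under a stronger hypothesis. He used ordinary
derivatives and a linear barrier, as we do in Section~\ref{C2}, but needed
special coordinates and separate estimates for several third order errors.
A different approach to gradient bounds for general concave equations, through
stability estimates, is due to Guo and Song~\cite{GuS}.

Two observations shorten the argument. Let $L$ be the linearized operator.
First, if $h$ is either of the metrics
\[ \omega + \tfrac{\sqrt{-1}}{2} \partial u \wedge \bpartial u, \qquad
   \omega + \chi_u, \]
then $L \log |X|_h^2 \geq - C$ for the coordinate vector field $X$ in which
$h$ is largest. The added $\omega$ lets one Cauchy--Schwarz inequality,
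\eqref{log}, absorb the errors for which the critical point equation was used.
Second, a single inequality for $\ul{u} - u$, Lemma~\ref{lem}, holds whatever
the eigenvalues of $\chi_u$ are, and supplies the barrier for both estimates.
The bound \eqref{sharp} comes out with no further work.

The remaining ideas are borrowed. The maximum principle scheme goes back to
Aubin~\cite{A} and Yau~\cite{Yau}, and the weight $A e^{\ul{u} - u}$ is that
of \cite{GL}. Testing a largest eigenvalue in one fixed direction is
standard; see \cite{B}, \cite{HMW}. Shifted quantities have appeared in other
problems, for example $|\nabla u|^2 + K$ in \cite{CC} and the logarithm of one
plus a trace in \cite{FV}. Lemma~\ref{lem} refines inequalities of \cite{SW},
\cite{FLM}, \cite{GL}, and the idea of enlarging $\chi_{\ul{u}}$ in one
direction underlies the notions of subsolution in \cite{G}, \cite{Sz}.

Section~\ref{P} sets up the notation and proves the two inequalities.
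Sections~\ref{C1} and \ref{C2}, which are independent of each other,
contain the two halves of Theorem~\ref{thm}. No result from the papers above
is used.

\section{Preliminaries}
\label{P}

Let $g_{i\bj}$ and $\fg_{i\bj} = \chi_{i\bj} + u_{i\bj}$ be the coefficients of
$\omega$ and $\chi_u$ in holomorphic coordinates. Further subscripts denote
{\em ordinary} partial derivatives. We use the normalizations
$|\nabla u|^2 = g^{i\bj} u_i u_{\bj}$ and $\Delta u = g^{i\bj} u_{i\bj}$.
If $\lambda_1 \geq \dots \geq \lambda_n > 0$ are the eigenvalues of $\chi_u$
with respect to $\omega$, equation~\eqref{eq} reads
\begin{equation}
\label{tr}
 \tr (\fg^{-1} g) = \sum_i \frac{1}{\lambda_i} = f, \qquad f := \frac{n}{\psi}.
\end{equation}

The letter $C$ denotes positive constants depending only on $(M, \omega)$,
$\chi$ and $|f|_{C^2 (M)}$, and $O(1)$ is a term bounded by such a constant.
By \eqref{tr} we have $1/\lambda_i \leq C$, which will be used repeatedly.

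Fix a finite holomorphic atlas in which $g$, $g^{-1}$, $\chi$ and $f$ have
$C^2$ norms at most $C$. Given an interior point $p$, a linear change of one
of these charts achieves
\[ g_{i\bj} = \delta_{ij}, \quad \fg_{i\bj} = \lambda_i \delta_{ij}
   \quad \mbox{at $p$}. \]
The first condition bounds this linear change and its inverse. So the
derivatives of $g$, $\chi$ and $f$ up to order two are still $O(1)$.
All computations are made at $p$ in such coordinates. For a function $v$
and a $(1,0)$ covector $\xi$ put
\[ L v = \sum_i \frac{v_{i\bi}}{\lambda_i^2}, \qquad
   \|\xi\|^2 = \sum_i \frac{|\xi_i|^2}{\lambda_i^2}, \qquad
   |\xi|^2 = \sum_i |\xi_i|^2. \]

We differentiate \eqref{tr} using
$\partial_k \fg^{-1} = - \fg^{-1} (\partial_k \fg) \fg^{-1}$.
One derivative gives
\begin{equation}
\label{d1}
 L u_k = \sum_i \frac{g_{i\bi k}}{\lambda_i}
         - \sum_i \frac{\chi_{i\bi k}}{\lambda_i^2} - f_k = O(1).
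\end{equation}
Applying $\partial_1 \bpartial_1$ gives
\[ \sum_i \frac{\fg_{i\bi 1\bo}}{\lambda_i^2}
   = \sum_{i,j} \frac{|\fg_{i\bj 1}|^2}{\lambda_i^2 \lambda_j}
   + \sum_{i,j} \frac{1}{\lambda_i}
     \Big(\frac{|\fg_{i\bj 1}|^2}{\lambda_j^2}
          - 2 \fRe \frac{\fg_{i\bj 1} \ol{g_{i\bj 1}}}{\lambda_j}\Big)
   + \sum_i \frac{g_{i\bi 1\bo}}{\lambda_i} - f_{1\bo}. \]
The expression in parentheses is at least $- |g_{i\bj 1}|^2$. Keeping only
$j = 1$ in the first sum on the right, we find
\begin{equation}
\label{d2}
 \sum_i \frac{\fg_{i\bi 1\bo}}{\lambda_i^2}
   \geq \frac{1}{\lambda_1} \sum_i \frac{|\fg_{i\bo 1}|^2}{\lambda_i^2} - C.
\end{equation}

Here is the first of our two inequalities. Suppose that a real $C^2$ function
$q$ satisfies $q = 1 + t$ and $\|\partial q\| \leq \sqrt{t} \, a + b$ at $p$,
where $t, a, b \geq 0$. By Cauchy--Schwarz,
$\|\partial q\|^2 \leq q (a^2 + b^2)$, and so
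\begin{equation}
\label{log}
 L \log q = \frac{L q}{q} - \frac{\|\partial q\|^2}{q^2}
          \geq \frac{L q - a^2 - b^2}{q}.
\end{equation}

The second concerns $\ul{u}$. Let $\mu_1 \geq \dots \geq \mu_n > 0$ be the
eigenvalues of $\chi_{\ul{u}}$ with respect to $\omega$, and set
\begin{equation}
\label{delta}
 \delta = \min_M \Big(f - \sum_{i \geq 2} \frac{1}{\mu_i}\Big), \qquad
 \eta = \ul{u} - u - \min_M (\ul{u} - u).
\end{equation}
Condition \eqref{cone} says that $\delta > 0$. Condition \eqref{sub} says that
$\sum_i 1/\mu_i \leq f$, and therefore gives $\delta \geq 1/\max_M \mu_1$, a
positive lower bound controlled by $|\ul{u}|_{C^2 (M)}$ and $\chi$.
Note also that $0 \leq \eta \leq C_0 + 2 \max_M |\ul{u}|$.

\begin{lemma}
\label{lem}
For every nonzero $(1,0)$ covector $\xi$ at $p$,
\[ L \eta + \|\xi\|^2 \geq \delta - |\xi|^{-2}. \]
\end{lemma}

\begin{proof}
Let $P = \operatorname{diag} (1/\lambda_i)$ and
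$B = \{\chi_{i\bj} + \ul{u}_{i\bj}\} > 0$. Then $\tr P = f$ and
$\|\xi\| = |P \xi|$. Choose an orthonormal basis $e_1, \dots, e_n$ of
$\mathbb{C}^n$ with $e_1 = \xi/|\xi|$. We have
\[ L \eta + f = \tr (P B P) \geq \sum_{k \geq 2} |B^{1/2} P e_k|^2. \]
Apply $|x|^2 \geq 2 \fRe \langle x, y \rangle - |y|^2$ with $y = e_1/|\xi|$
and with $y = B^{-1/2} e_k$ to get
\[ \begin{aligned}
 |P \xi|^2 & \geq 2 \langle P e_1, e_1 \rangle - |\xi|^{-2}, \\
 |B^{1/2} P e_k|^2 & \geq 2 \langle P e_k, e_k \rangle
                          - \langle B^{-1} e_k, e_k \rangle, \quad k \geq 2.
\end{aligned} \]
Adding these, and using $\langle B^{-1} e_1, e_1 \rangle \geq 1/\mu_1$,
we obtain
\[ L \eta + \|\xi\|^2
   \geq f - \Big(\tr B^{-1} - \frac{1}{\mu_1}\Big) - |\xi|^{-2}
   \geq \delta - |\xi|^{-2}. \qedhere \]
\end{proof}

\section{Gradient estimates}
\label{C1}

\begin{proposition}
\label{prop1}
If $\delta > 0$, the first estimate in \eqref{est} holds.
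\end{proposition}

\begin{proof}
Suppose that $\log (1 + |\nabla u|^2) + A e^\eta$, with $A > 0$ chosen below,
is maximal at an interior point $p$. Take a vector field
$X = \sum X^k \partial_k$ with constant coefficients such that $|X| = 1$ and
$|X u| = |\nabla u|$ at $p$, where $|X|^2 = g_{i\bj} X^i \ol{X^j}$. Put
\[ w = X u, \qquad q = |X|^2 + |w|^2. \]
Since $q/|X|^2 \leq 1 + |\nabla u|^2$ with equality at $p$, the function
$\log q - \log |X|^2 + A e^\eta$ has a local maximum at $p$.

By \eqref{d1}, $L w = O(1)$. Also
$\partial_i \bar{w} = \sum_k \ol{X^k} u_{i\bk} = \lambda_i \ol{X^i} + O(1)$,
so $\|\partial \bar{w}\| \leq C$. Hence
\[ \begin{aligned}
 L q & = \|\partial w\|^2 + \|\partial \bar{w}\|^2
         + 2 \fRe \{\bar{w} L w\} + L |X|^2 \geq \|\partial w\|^2 - C q, \\
 \|\partial q\|
     & = \big\|\bar{w} \partial w + w \partial \bar{w} + \partial |X|^2\big\|
         \leq |w| \, \|\partial w\| + C \sqrt{q}.
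\end{aligned} \]
Now \eqref{log}, with $t = |w|^2$, $a = \|\partial w\|$ and $b = C \sqrt{q}$,
gives $L \log q \geq - C$. As $L \log |X|^2 = O(1)$, maximality at $p$ implies
\[ A e^\eta \big(L \eta + \|\partial \eta\|^2\big) = L (A e^\eta) \leq C. \]
With this $C$, choose $A = 2C/\delta$. Then
$L \eta + \|\partial \eta\|^2 \leq \delta/2$. Lemma~\ref{lem} with
$\xi = \partial \eta$ yields $|\nabla \eta|^2 \leq 2/\delta$ at $p$, which is
trivial if $\partial \eta = 0$ there.

Thus, wherever the maximum point lies, $|\nabla u|$ at that point is at most
\[ K = \sqrt{2/\delta} + \max_M |\nabla \ul{u}|
       + \max_{\partial M} |\nabla u|. \]
It follows that $1 + |\nabla u|^2 \leq (1 + K^2) \exp (A e^{\max_M \eta})$
on $M$.
\end{proof}

\section{The second order estimates}
\label{C2}

\begin{proposition}
\label{prop2}
If $\delta > 0$, there is a positive constant $A \leq C/\delta$ such that
\begin{equation}
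\label{point}
 1 + \lambda_1 \leq e^{A (\max_M \eta - \eta)}
   \Big(1 + \frac{4}{\delta} + \max_{\partial M} \lambda_1\Big)
 \quad \mbox{on $M$}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the continuous function $\log (1 + \lambda_1) + A \eta$ is maximal
at an interior point $p$, and put
\[ q = g_{1\bo} + \fg_{1\bo}. \]
Since $q/g_{1\bo} \leq 1 + \lambda_1$ with equality at $p$, the $C^2$ function
$\log q - \log g_{1\bo} + A \eta$ has a local maximum at $p$.

Partial derivatives of $u$ commute, so $q_i = \fg_{i\bo 1} + O(1)$ and
$q_{i\bi} = \fg_{i\bi 1\bo} + O(1)$. Define $a \geq 0$ by
$\lambda_1 a^2 = \sum_i |\fg_{i\bo 1}|^2/\lambda_i^2$. Then, by \eqref{d2},
\[ L q \geq a^2 - C, \qquad \|\partial q\| \leq \sqrt{\lambda_1} \, a + C. \]
Now \eqref{log}, with $t = \lambda_1$, gives $L \log q \geq - C$.
As $L \log g_{1\bo} = O(1)$, maximality at $p$ implies $A L \eta \leq C$.
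With this $C$, choose $A = 2C/\delta$. Lemma~\ref{lem} with
$\xi = \sqrt{\lambda_1} \, d z_1$, for which
$\|\xi\|^2 = |\xi|^{-2} = 1/\lambda_1$, yields
\[ \delta - \frac{2}{\lambda_1} \leq L \eta \leq \frac{\delta}{2}, \]
that is, $\lambda_1 (p) \leq 4/\delta$.
Thus, wherever the maximum point lies, $\lambda_1$ at that point is at most
$4/\delta + \max_{\partial M} \lambda_1$, and \eqref{point} follows.
\end{proof}

Since $0 < \lambda_1 \leq \tr_\omega \chi + \Delta u \leq n \lambda_1$,
Proposition~\ref{prop2} gives the second estimate in \eqref{est}. Together with
Proposition~\ref{prop1}, this proves Theorem~\ref{thm} under either
\eqref{sub} or \eqref{cone}. When $M$ is closed it also gives \eqref{sharp},
because $A$ does not depend on $C_0$ and
$\max_M \eta - \eta \leq u - \inf_M u + 2 \max_M |\ul{u}|$.

\end{document}
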